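\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Normal closures of periodic mapping classes]{Normal closures of periodic elements\\ of the mapping class group\\ of a non-orientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

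\begin{document}

\begin{abstract}
We determine the normal closure of every periodic element of the mapping class group of a closed non-orientable surface of genus $g\geq 5$. It has finite index unless the element acts as $-1$ on real homology. It contains the Torelli group, apart from exactly three conjugacy classes of involutions in each even genus. We also show that for $g\geq 7$ the subgroup of the Torelli group generated by bounding pair maps has index $1$ if $g$ is odd and $2^{g-1}$ if $g$ is even.
\end{abstract}

\maketitle

\section{Introduction}

For a closed orientable surface of genus at least 3, the normal closures of periodic mapping classes were found by Lanier and Margalit \cite{LM}. The hyperelliptic involution normally generates the group of classes acting as $\pm1$ on integral homology, and every other non-trivial periodic class normally generates the whole group.

The question for the mapping class group $\M=\M(N_g)$ of a closed non-orientable surface $N=N_g$ was taken up by Le\'sniak \cite{Les}. She proved for $g\geq5$ that the normal closure $\ncl{f}$ of a periodic element $f$ of order greater than 2 contains $[\M,\M]$, and gave a criterion for involutions. Many involutions fail it: the number of their conjugacy classes grows quadratically with $g$. For these, \cite{Les} gives only an upper bound on $\ncl f$, coming from mod 2 homology. In this paper we compute $\ncl f$ in all cases.

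We first name the subgroups that occur. Let $\T$ be the twist subgroup, and let $\I$ (the Torelli group) and $\Gamma$ (the level 2 group) be the kernels of the actions on $H_1(N;\Z)$ and on $V=H_1(N;\Z_2)$. Let $w\in V$ be the class with $w\cdot x=x\cdot x$ for all $x$, let $V^+=w^\perp$, and let $\K$ be the kernel of the action on the symplectic space
\[U=(V^++\gen w)/\gen w .\]
Call a two-sided curve \emph{generic} if its complement is connected and non-orientable. Let $\Sq$ be generated by the squares of twists about generic curves. Let $\B$ be the normal closure of a bounding pair map $T_cT_d^{-1}$, where $c\cup d$ bounds a two-holed torus with connected non-orientable complement. For even $g$ the first Stiefel--Whitney class lifts to a class $\varphi\in H^1(N;\Z)$, and we put
\[\Gamma_\varphi=\{h\in\Gamma\cap\T: h\varphi\equiv\varphi \bmod 4\},\qquad
\K_\varphi=\{h\in\K\cap\T: h\varphi\equiv\pm\varphi \bmod 4\}.\]
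These are normal subgroups, independent of $\varphi$.

We identify a periodic class with an isometry representing it \cite{Ker}. As in \cite{Les}, an involution $f$ has $r$ isolated fixed points and $k$ ovals, of which $k_-$ are one-sided. The quotient $Q=N/\gen f$ has $r$ cone points and $k$ boundary components, and $\widehat Q$ is the closed surface obtained by capping them. Let $\theta$ be the mod 2 cohomology class defining the double cover of $Q$ away from the images of the fixed points. We call $f$ \emph{planar} if $\widehat Q$ is a sphere, and a \emph{doubling} if $\theta=0$, so that $N$ is the double of $Q$.

\begin{thm}\label{main}
Let $g\geq5$ and let $f\in\M$ be a non-trivial periodic element. Then $\ncl f=\gen f\mathcal N$, where $\mathcal N=[\M,\M]$ unless $f$ is one of the following involutions.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|>{\raggedright\arraybackslash}p{10.3cm}|c}
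 & the involution $f$ & $\mathcal N$\\ \hline
\textup{1} & planar, $k=1$ & $\I$\\
\textup{2} & planar, $(r,k_-)=(1,1)$ or $(2,0)$ & $\Sq$\\
\textup{3} & planar, $(r,k_-)=(0,2)$ & $\Sq\I$\\
\textup{4} & planar, $k\geq2$, $r+k_-\geq4$, $rk_-=0$ & $\Gamma_\varphi$\\
\textup{5} & planar, $k\geq2$, $r+k_-\geq4$, $rk_->0$ & $\Gamma\cap\T$\\
\textup{6} & $k=0$ and $Q$ is a projective plane & $\B$\\
\textup{7} & a doubling with $\widehat Q$ a projective plane & $\Sq$\\
\textup{8} & $k=0$ and $Q$ is a Klein bottle; or a doubling with $\widehat Q$ a Klein bottle; or $r=k_-=0$ and $\widehat Q$ is a torus; or $g=6$, $f$ is free and $\theta^2=0$ & $\K_\varphi$
\end{tabular}
\end{center}
\end{thm}

Rows 3, 4, 6, 7 and 8 occur only for even $g$. The indices are explicit. We have $\M/\K\cong\Sp(U)$. For odd $g$, $\K=\Gamma$, $\Sq=\Sq\I$ and $[\Gamma:\Sq]=2^{\binom{g-1}2}$. For even $g$,
\[[\K:\Gamma]=[\K:\K_\varphi]=[\Sq\I:\Sq]=2^{g-1},\quad [\Gamma:\Gamma_\varphi]=2^g,\quad [\Gamma:\Sq\I]=2^{\binom{g-1}2+1}.\]

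\begin{cor}\label{cor}
Let $g\geq5$ and let $f\in\M$ be non-trivial and periodic.
\begin{enumerate}
\item $\ncl f$ has finite index if and only if $f$ does not act as $-1$ on $H_1(N;\R)$.
\item $\ncl f$ contains $\I$ unless $g$ is even and $f$ belongs to row 2, 6 or 7. These are three conjugacy classes, and for them $\ncl f$ does not contain $\I$.
\item The level 2 group $\Gamma$ is the normal closure of a single involution.
\end{enumerate}
\end{cor}

Thus a regular cover of infinite degree of the moduli space of Klein surfaces can have orbifold points only of the types in rows 1 and 6. Part (3) sharpens the theorem of Szepietowski \cite{Sz1} that $\Gamma$ is generated by involutions.

The exceptions in part (2) come from the next theorem. Let $\D$ be generated by all bounding pair maps $T_cT_d^{-1}$, where $c\cup d$ bounds an orientable subsurface and $c,d$ are allowed to be separating or trivial.

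\begin{thm}\label{bp}
Let $g\geq5$. Then $\B\subset\D=\Sq\cap\I$, and $\B=\D$ for $g\geq7$. The group $\I/\D\cong\Sq\I/\Sq$ is trivial for odd $g$ and isomorphic to $\Z_2^{g-1}$ for even $g$.
\end{thm}

Hirose and Kobayashi \cite{HK} proved that $\I$ is generated by separating twists and bounding pair maps, and asked whether bounding pair maps suffice. For $g\geq 6$ they do exactly when $g$ is odd. For closed orientable surfaces, squares of twists generate the level 2 group \cite{Hum}. Imoto and Kobayashi \cite{IK} showed that on $N$ they do not even generate $\Gamma\cap\T$. Lemma \ref{beta} below is close to their work, and we claim no novelty for it.

\begin{rem}
The last two kinds of involutions in row 8 correct Theorem 1.3(3b) of the arXiv version of \cite{Les}, according to which their normal closures contain $[\M,\M]$. In the notation used there, they are $f_9$ with $\widehat Q$ a torus, and $f_{02}$ in genus 6. Both lie in $\K$ by Proposition \ref{class}. Our proofs do not rely on the main theorems of \cite{Les}.
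\end{rem}

\begin{rem}
We do not treat $g\leq4$. For $g=6$, row 6 identifies the normal closure, but we do not compute the index of $\B$ in $\I$; we only show that it is at least $2^5$.
\end{rem}

Section \ref{sec:prem} collects known results, and Section \ref{sec:bp} proves Theorem \ref{bp}. In Section \ref{sec:W} we describe $\Gamma/\Sq\I$ as an $\M$-module. In Section \ref{sec:class} we find the involutions in $\K$. Theorem \ref{main} is proved in Section \ref{sec:noninv} for elements of order greater than 2 and in Section \ref{sec:inv} for involutions.

\section{Preliminaries}\label{sec:prem}

Throughout, $g\geq5$. We often use one symbol for a curve and its homology class.

\subsection{Curves and generators}
View $N$ as a sphere with a row of $g$ crosscaps, with cores $\mu_i$ and classes $x_i$; then $w=x_1+\dots+x_g$. The curve $a_i$ runs through the crosscaps $i$ and $i+1$. Let $b,b'$ be the boundary curves of a neighbourhood of $a_1\cup a_2\cup a_3$. Then $\B=\ncl{T_bT_{b'}^{-1}}$. A two-sided curve is generic if and only if its class is not in $\gen w$.

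A \emph{piece} of genus $n$ is a subsurface homeomorphic to $N_n$ with one hole. If a one-sided curve $\mu$ meets an oriented two-sided curve $a$ once, a neighbourhood $K$ of $\mu\cup a$ is a piece of genus 2. It supports the crosscap slide $Y_{\mu,a}$, which does not depend on an orientation of $\mu$ and is inverted by reversing $a$. Its square is the twist $t_K$ about $\partial K$. We call $K$ and $Y_{\mu,a}$ \emph{generic} if $a$ is generic, that is, if $N\setminus K$ is non-orientable. Generic slides are conjugate up to inversion.

Let $K_i$ be a neighbourhood of $\mu_i\cup a_i$, let $Y_{i;j}$ slide crosscap $i$ through crosscap $j$, and put $y=Y_{1;2}=Y_{\mu_1,a_1}$. The crosscap transpositions $u_i$ generate the image of the braid group on the crosscaps; we call its elements \emph{braids}. We have $u_i^2=t_{K_i}$ and, for a suitable direction of the twist, $y=T_{a_1}u_1$. The product $Y_{j;i}Y_{i;j}^{-1}$ is the square of a twist about a generic curve. On integral homology $Y_{i;j}$ sends $x_i\mapsto-x_i$ and $x_j\mapsto x_j+2x_i$, and fixes the other $x_l$. See \cite{Sz1,Sz2} for these facts. Put $L=H_1(N;\Z)/\mathrm{torsion}\cong\Z^{g-1}$.

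\begin{thm}\label{known}
\begin{enumerate}
\item \cite[Theorem 3.1]{Sz2} $\M$ is generated by the $T_{a_i}$, $T_b$ and $y$.
\item \cite[Theorem 1.1]{HK} $\I$ is normally generated by $T_bT_{b'}^{-1}$ and $t_{K_1}$.
\item \textup{(\cite{MP}, see \cite[\S3]{HK})} $\M/\Gamma$ is the full isometry group of $V$. The group $\Gamma/\I$ is the level 2 congruence subgroup of $\mathrm{GL}(L)$, and is generated by the $(g-1)^2$ slides $Y_{i;j}$ with $i<g$.
\item \cite{Stu,Kor} $\T$ consists of the classes of determinant $1$ on $L$. The subgroup $[\M,\M]$ equals $\T$ for $g\geq7$ and has index 4 for $g=5,6$.
\item \textup{(Szepietowski, see \cite[Lemma 2.1]{Les})} If $c,d$ are two-sided curves with $i(c,d)=1$, then any quotient of $\M$ in which $T_c$ and $T_d$ commute is abelian.
\end{enumerate}
\end{thm}

In particular, if $i(c,f(c))=1$ for a two-sided curve $c$, then $\ncl f\supset[\M,\M]$. This is the criterion of \cite{LM} and \cite[Lemma 3.2]{Les}, where $(c,f(c))$ is called a \emph{standard pair} of type 1.

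\subsection{Homology}
We have $L/2L=V/\gen w$, and the intersection form identifies $H^1(N;\Z)\otimes\Z_2$ with $V^+$. The twist $T_a$ acts on $V$ by $\tau_a(x)=x+(x\cdot a)a$. Hence $\M/\K=\Sp(U)$, where $\dim U\geq4$. For odd $g$ we have $V=V^+\oplus\gen w$ and $\K=\Gamma$.

For even $g$ put $\tau=\tau_w$, and for $u\in U$ put $\kappa_u(x)=x+(x\cdot w)u+(x\cdot u)w$. An isometry acting trivially on $U$ fixes $x_1$ after composition with some $\kappa_u\tau^\epsilon$, and is then the identity. Thus
\begin{equation}\label{kappa}
\K/\Gamma=\{\kappa_u\tau^\epsilon\},\qquad \kappa_u\kappa_{u'}=\kappa_{u+u'}\tau^{u\cdot u'},
\end{equation}
and this group is elementary abelian of order $2^{g-1}$.

\subsection{A symmetric model}\label{model}
Let
\[F=\{(z,v)\in\mathbb C^2: v^2=(z-1)(z-2)\cdots(z-g),\ |z|\leq g+1\},\]
with the involutions $R(z,v)=(z,-v)$ and $C(z,v)=(\bar z,\bar v)$. Identifying $p$ with $R(p)$ for $p\in\partial F$ gives $N$, and $R,C$ descend to $N$. We may take $a_i$ to be the preimage of $[i,i+1]$, and $\mu_1$ the preimage of $[-g-1,1]$: in both models these curves form a chain whose complement is a disc.

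The involution $R$ is planar with $k=1$. It commutes with each $T_{a_i}$ and exchanges $b$ and $b'$. It preserves $\mu_1$ and reverses $a_1$, so it inverts $y$.

Let $g$ be even and let $o$ be the image of $\partial F$. This is a two-sided curve with orientable complement, and $2[o]=0$ in $H_1(N;\Z)$. So $T_o$ acts trivially on $L$ and as $\tau$ on $V$. Both $R$ and $C$ preserve $o$ and reverse the orientation of its neighbourhood, so they invert $T_o$. Moreover $C$ preserves each $a_i$, reverses $a_1$ and fixes $\mu_1$ pointwise. Hence $C\in\Gamma$ and $C$ inverts $y$. The fixed set of $CR$ consists of $a_1,a_3,\dots,a_{g-1}$ and two points of $o$, so $CR$ is planar with $(r,k_-)=(2,0)$.

\section{Bounding pairs and squares of twists}\label{sec:bp}

\begin{lem}\label{push}
$\D$ is normally generated by $T_bT_{b'}^{-1}$ and the twist $T_{\partial H}$, where $H$ is a one-holed torus. We have $\D\subset\Sq\cap\I$, and $\B=\D$ for $g\geq7$.
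\end{lem}

\begin{proof}
Let $\D_0\subset\D$ be the normal closure of these two elements. Every bounding pair map is a product of ones of genus 1, so consider $T_cT_d^{-1}$ with $c\cup d$ bounding a two-holed torus containing $H$. Collapse $H$ to a point of $N_{g-2}$. Pushing $H$ along a two-sided loop is well defined up to powers of $T_{\partial H}$. This gives a homomorphism from the orientation subgroup $\pi^+\subset\pi_1(N_{g-2})$ to $\M/\D_0$, whose image contains $T_cT_d^{-1}$. It kills every generic simple loop, because the push along such a loop is conjugate to $(T_bT_{b'}^{-1})^{\pm1}$.

Let $\gamma_1,\dots,\gamma_{g-2}$ be the standard one-sided generators. The conjugates of $\gamma_i\gamma_j$, $i<j$, are generic simple loops. They generate $\pi^+$, since $g-2\geq3$ and killing them leaves $\Z_2$. Hence $\D=\D_0$.

The chain relations give $T_bT_{b'}=(T_{a_1}T_{a_2}T_{a_3})^4$ and $T_{\partial H}=(T_{a_1}T_{a_2})^6$. The right sides are pure braid words in the $T_{a_i}$, so they lie in $\Sq$. Since $T_{b'}^2\in\Sq$, we get $\D\subset\Sq$, and $\D\subset\I$ is clear. For $g\geq7$, $H$ lies in a one-holed orientable subsurface of genus 3. There $T_{\partial H}$ is a product of genus 1 bounding pair maps with non-separating curves \cite{J1}, so it lies in $\B$.
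\end{proof}

\begin{prop}\label{upper}
If $g$ is odd, then $\I=\D$. If $g$ is even, then $|\I/\D|\leq2^{g-1}$. In the latter case the element $c=[y,t_{K_2}]$ is central in $\M/\D$, $c^2=1$, and $y$ centralises $\I/\D$ modulo $\gen c$.
\end{prop}

\begin{proof}
We compute in $\M/\D$. By the definition of $\D$:
\begin{itemize}
\item[$(*)$] if $X$ is obtained from a piece $X_0$ by attaching a two-holed torus along $\partial X_0$, then $T_{\partial X}=T_{\partial X_0}^{\pm1}$. So classes supported in $X$ commute with $T_{\partial X_0}$.
\end{itemize}
Taking for $X_0$ a M\"obius band, we see that the boundary twist of a piece of genus 3 is trivial.

\textbf{Step 1: the pure braids.} Put $t_i=t_{K_i}$, and let $X_4$ be the piece containing the first four crosscaps. The lantern relation for $\partial X_4$, $\partial K_1$ and the boundaries of crosscaps 3 and 4 gives $T_{\partial X_4}t_1=t_3$. Symmetrically $T_{\partial X_4}t_3=t_1$, so $T_{\partial X_4}^2=1$. By $(*)$, $T_{\partial X_4}$ equals $t_K^{\pm1}$ for a generic $K$. Hence $t_K^2=1$ for all generic $K$.

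Call an arc joining two disjoint one-sided curves an \emph{edge}. A neighbourhood of the edge $e$ and the two curves is a piece of genus 2; let $t(e)$ be its boundary twist. Suppose disjoint edges $e,e'$ join three disjoint one-sided curves into a path. The lantern relation in the resulting piece of genus 3 gives $t(e)t(e')t(e'')=1$, where $e''$ completes the triangle. The three factors square to 1, so they commute.

It follows that the pure braids form an elementary abelian group $P=\gen{t_1,\dots,t_{g-1}}$. Any edge from $\mu_i$ to $\mu_j$, $i<j$, crossing no crosscap has $t(e)=t_{ij}:=t_i\cdots t_{j-1}$. Thus $x_i+x_j\mapsto t_{ij}$ defines an epimorphism $V^+\to P$, equivariant for braids. The twist about the first $n$ crosscaps is $\prod_{i<j\leq n}t_{ij}$, the image of $(n-1)(x_1+\dots+x_n)$. It is trivial for $n=g-1$ and $n=g$.

If $g$ is odd, the kernel therefore contains $w+x_g$, and by symmetry $w+x_{g-1}$. So $t_{g-1}=1$, and $\I=\D$ by Theorem \ref{known}(2). From now on $g$ is even. Then $w$ is in the kernel, so $|P|\leq2^{g-2}$.

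\textbf{Step 2: the element $c$.} An edge has \emph{type} $(i,l,j)$ if it joins $\mu_i$ to $\mu_j$, crosses $\mu_l$ once and misses the other cores. Edges of the same type differ by a pure braid. The slide $y$ centralises $P_0=\gen{t_1,t_3,\dots,t_{g-1}}$, and $t_{1j}\in t_2P_0$ for $j\geq3$. Hence
\[c=yt_{1j}y^{-1}t_{1j}\quad\text{for all } j\geq3.\]
Here $yt_{1j}y^{-1}=t(e)$ for an edge $e$ of type $(1,2,j)$.

Take $j=4$. Then $t(e)$ commutes with $P_0$, as $y$ and $t_{14}$ do. It commutes with $t_{13}$ by Step 1, since there is an edge from $\mu_1$ to $\mu_3$ missing $e$ and crossing no crosscap. So $t(e)$ centralises $P$. Conjugating by braids, we conclude that for $e$ of type $(i,l,j)$ the element $t(e)t_{ij}$ has square 1, depends only on the type, and is independent of $j$. It is also symmetric in $i$ and $j$, so it depends only on $l$. Call it $c_l$. Then $c=c_2$, braids permute the $c_l$, and $Y_{i;l}^{\pm1}$ conjugates $t_{ij}$ to $c_lt_{ij}$.

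Using the type $(4,3,5)$ we see that $Y_{1;2}$ commutes with $c_3$; likewise $Y_{1;3}$ commutes with $c_2$. The product of $Y_{1;2}$ and $Y_{1;3}$, in a suitable order, pushes the first crosscap along a two-sided loop parallel to $a_2$. It is supported in the union of three parts: a piece $K$ of genus 2 containing crosscaps 1 and 5, the one-holed torus around $a_2\cup a_3$, and a band joining them. By $(*)$ it commutes with $t_K=t_{15}$. It also conjugates $t_{15}$ to $c_2c_3t_{15}$. So $c_2=c_3$, and all $c_l$ equal $c$.

Thus $c$ commutes with all braids and with $y$, hence with every $T_{a_i}$. From $y=T_{a_1}u_1$ we get
\begin{equation}\label{twistt}
T_{a_1}^{\pm1}\,t_2\,T_{a_1}^{\mp1}=c\,t_1t_2 .
\end{equation}

\textbf{Step 3: the twist $T_b$.} For $i\leq3$, the curve $b$ meets $K_i$ in one arc and runs through two crosscaps outside $K_i$. So a neighbourhood of $K_i\cup b$ is $K_i$ with a pair of pants attached. Its complement is connected and non-orientable, so a further band enlarges the pair of pants to a two-holed torus. By $(*)$, $T_b$ commutes with $t_1,t_2,t_3$. It commutes with $T_{a_1}$, hence with $c$ by \eqref{twistt}. Thus $c$ is central, by Theorem \ref{known}(1).

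Clearly $T_b$ commutes with $t_i$ for $i\geq5$. Finally, $b\cup K_4$ fills a piece of genus 3 in the same way as $a_1\cup K_2$ does. Both pieces have complements of odd genus, so a homeomorphism of $N$ carries one configuration to the other. By \eqref{twistt}, $T_bt_4T_b^{-1}=c\,t_Kt_4$, where $K$ is a neighbourhood of $b\cup\mu_4$. Since $X_4\setminus K$ is orientable, $(*)$ gives $t_K=T_{\partial X_4}\in P$.

The finite group $\gen{P,c}$ is therefore normalised by braids, $y$ and $T_b$, hence by $\M$. It contains $t_1$, so it equals $\I/\D$. The proposition follows.
\end{proof}

\begin{cor}\label{klein}
Let $g$ be even. A normal subgroup containing $\D$ and an element congruent modulo $\D$ to $t_K$ or $t_Kc$, with $K$ generic, contains $\I$.
\end{cor}

\begin{proof}
Its image in $\M/\D$ contains some $t_2c^\epsilon$, hence $[y,t_2c^\epsilon]=c$, hence $t_2$.
\end{proof}

For the opposite inequality we use Rochlin invariants. Let $\Sigma$ be a closed oriented surface with a spin structure, viewed as a quadratic form $q$ on $H_1(\Sigma;\Z_2)$, of Arf invariant 0. For a mapping class $A$ acting trivially on $H_1(\Sigma;\Z_2)$, let $\rho_q(A)\in\Z_{16}$ be the Rochlin invariant of its mapping torus, with a spin structure extending $q$. We use three known facts.
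\begin{itemize}
\item[(R1)] $\rho_q(A)$ does not depend on the extension, since the two values differ by 8 times the Arf invariant \cite[Lemma 2.3]{Tur}.
\item[(R2)] $\rho_q(A)+\rho_q(A')-\rho_q(AA')$ is, modulo 16, the signature of the $\Sigma$-bundle over a pair of pants with monodromies $A,A'$ \cite[\S3]{Sato}.
\item[(R3)] On the Torelli group of $\Sigma$, $\rho_q$ is 8 times the Birman--Craggs homomorphism (\cite{Tur}, see \cite[\S6]{HM}). By \cite{J2}, if $d\cup d'$ bounds a two-holed torus containing classes $x,x'$ with $x\cdot x'=1$, then $\rho_q(T_dT_{d'}^{-1})=8\,q(x)q(x')(q(d)+1)$.
\end{itemize}

\begin{prop}\label{lower}
For even $g$, the group $\Sq\I/\Sq$ surjects onto $\Z_2^{g-1}$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the orientation cover of $N$, with deck transformation $\sigma$, and let $\tilde h$ be the orientation-preserving lift of $h\in\M$. There is an orthogonal decomposition
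\[H_1(\Sigma;\Z_2)=E\oplus\sigma E\oplus\gen{e,m}.\]
Here $E\cong\Z_2^{g-2}$ is the homology of a lift of a neighbourhood of $a_2\cup\dots\cup a_{g-1}$, $e$ is a lift of $o$, and $m$ is the preimage of $\mu_1$. The classes $e,m$ are $\sigma$-invariant and $e\cdot m=1$.

Extend any quadratic form $q_0$ on $E$ to a $\sigma$-invariant form $q$ with $q(e)=0$ and $q(m)=1$. Its Arf invariant is 0, and $q(x+\sigma x)=x\cdot\sigma x=0$ for all $x$. The preimage of a one-sided curve has class $m+x+\sigma x$ for some $x$, so $q$ takes the value 1 on it.

The group $\Sq\I$ is generated by the elements $T_a^2$ and $t_K$ with $a$ and $K$ generic. Their lifts act trivially on $H_1(\Sigma;\Z_2)$. The map $h\mapsto\rho_q(\tilde h)$ is a homomorphism on $\Sq\I$: the bundle in (R2) has signature 0, because $\sigma$ reverses its orientation.

The lift of $T_a^2$ is $A\cdot\sigma A\sigma$, where $A$ is the square of a twist about a lift $\tilde a$ of $a$. Since $\sigma$ preserves $q$ and reverses orientation, $\rho_q(\sigma A\sigma)=-\rho_q(A)$. The classes of $\tilde a$ and $\sigma\tilde a$ are rationally independent, as $a$ is generic. So the signature term vanishes, by Meyer's formula \cite{Mey} applied to two transvections along independent vectors. Thus the homomorphism kills $\Sq$.

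Let $K$ be a neighbourhood of $\mu\cup a$. Its preimage is a two-holed torus whose boundary curves have class $\tilde a+\sigma\tilde a$, and $t_K$ lifts to the corresponding bounding pair map. Applying (R3) to $\tilde a$ and the preimage of $\mu$ gives $\rho_q(\tilde t_K)=8q(\tilde a)$.

Letting $q_0$ vary, we get a homomorphism from $\Sq\I/\Sq$ to the $\Z_2$-valued functions of $q_0$. Its image contains $q_0\mapsto q_0(x)$ for every non-zero $x\in E$. These functions span all affine functions of $q_0$, a space of dimension $g-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bp}]
By Lemma \ref{push}, $\I/\D$ surjects onto $\Sq\I/\Sq$. By Propositions \ref{upper} and \ref{lower} this map is an isomorphism of groups of the stated type. In particular $\D=\Sq\cap\I$.
\end{proof}

\section{A quotient of the level 2 group}\label{sec:W}

An element $h\in\Gamma$ acts on $L$ as $1+2A$. Reducing $A$ modulo 2 gives an epimorphism
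\[\alpha:\Gamma\to\mathrm{End}(L/2L)=(V/\gen w)\otimes V^+ .\]
Composing with $x\otimes v\mapsto x\wedge v$, we get an $\M$-equivariant epimorphism
\[\beta:\Gamma\to W:=\Lambda^2V/(w\wedge V^+).\]
The dimension of $W$ is $\binom{g-1}2$ for odd $g$ and $\binom{g-1}2+1$ for even $g$.

\begin{lem}\label{beta}
$\ker\beta=\Sq\I$.
\end{lem}

\begin{proof}
The group $\Gamma/\I$ is generated by $(g-1)^2$ involutions, so $\alpha$ is its abelianisation. Modulo $\Sq$ we have $Y_{i;j}\equiv Y_{j;i}$. On homology, $Y_{i;j}$ commutes with $Y_{l;j}$ and with the slides on two other crosscaps. So $\Gamma/\Sq\I$ is abelian, and $\ker\alpha\subset\Sq\I$. Finally $\alpha(T_a^2)=a\otimes a$, and these tensors span the kernel of $(V/\gen w)\otimes V^+\to W$.
\end{proof}

The formula $\tr(x\wedge v)=x\cdot v$, for $v\in V^+$, defines a functional on $W$ with $\det h=(-1)^{\tr\beta(h)}$. Let $W_0$ be its kernel, so that $\beta^{-1}(W_0)=\Gamma\cap\T$. The element $\zeta=w\wedge x_1$ is the value of $\beta$ on $-1\in\mathrm{GL}(L)$. It is invariant, and zero for odd $g$.

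We view $x\wedge x'$ as the endomorphism $z\mapsto(z\cdot x)x'+(z\cdot x')x$. Then
\begin{equation}\label{transv}
\tau_a\xi-\xi=a\wedge\xi(a).
\end{equation}
For odd $g$ we have $W=\Lambda^2U$, and we put $W_1=W$. For even $g$, the map $\iota(\xi)=\xi(w)$ sends $W$ onto $V^+$ with kernel $\Lambda^2U$, and we put
\[W_1=\iota^{-1}\gen w=\Lambda^2U\oplus\gen\zeta .\]
In both cases $\K$ acts trivially on $W_1$. Each $\xi\in W_1$ induces an endomorphism $\xi_U$ of $U$, which determines its component in $\Lambda^2U$. Put $W_2=W_0\cap\Lambda^2U$.

For even $g$ and $h\in\K$, let $\delta(h)\in U$ be the class of $(h\varphi-\varphi)/2$. Since $\K$ acts trivially on $U$, $\delta$ is a homomorphism independent of $\varphi$, and hence equivariant. For $h\in\Gamma$ we have $(h\varphi-\varphi)/2\equiv\iota\beta(h)$ modulo 2. Therefore
\[\K_\varphi=\T\cap\ker\delta,\qquad \Gamma\cap\K_\varphi=\beta^{-1}(W_0\cap W_1),\qquad\Gamma_\varphi=\beta^{-1}(W_2).\]
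Together with Lemma \ref{beta}, this gives the indices stated in the introduction.

\begin{lem}\label{module}
\begin{enumerate}
\item Let $\xi\in W_1$. If $\xi_U\in\{0,1\}$, then $\xi$ is invariant. Otherwise $\xi$ generates the submodule $\gen\xi+W_2$.
\item If $g$ is even and $h\in\K$ acts on $V$ as $\kappa_u\tau^\epsilon$ with $u\neq0$, then $(h-1)W$ generates the submodule $W_0\cap W_1$.
\item If $g$ is even, any $\xi\notin W_1$ generates the submodule $\gen\xi+W_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim is clear, and \eqref{transv} shows that $\gen\xi+W_2$ is a submodule. If $\xi_U$ is not a scalar, some $a\in U$ is independent of $\xi_U(a)$. Also $a\cdot\xi_U(a)=0$. By \eqref{transv} the submodule generated by $\xi$ contains the wedge of two independent orthogonal vectors of $U$. The group $\Sp(U)$ is transitive on such pairs. Their wedges span $W_2$: in a symplectic basis, take $e_i\wedge e_j$, $e_i\wedge f_j$, $f_i\wedge f_j$ and $(e_i+e_j)\wedge(f_i+f_j)$ for $i\neq j$.

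(2) By \eqref{transv}, $\tau$ acts trivially on $W$. Writing $\xi\in x_1\wedge v+\Lambda^2U$ with $v=\iota(\xi)$, we compute
\[\kappa_u\xi-\xi=u\wedge v+(u\cdot v)\zeta\in W_0\cap W_1 .\]
Choosing $u,v$ independent and orthogonal in $U$ gives $W_2$, as in (1). Choosing $u\cdot v=1$ gives an element outside $W_2$, and $W_2$ has index 2 in $W_0\cap W_1$.

(3) The same formula, with $v=\iota(\xi)$ fixed and $u$ varying, shows that the submodule contains $W_0\cap W_1$. The elements $\tau_a\xi-\xi\in W_0$ have images $(a\cdot v)a$ under $\iota$, and these span $U=W/W_1$. So the submodule contains $W_0$.
\end{proof}

\section{Classification of involutions}\label{sec:class}

Let $f$ be an involution and $p:N\to Q$ the projection. We have $2-g=2\chi(Q)-r$, and $r+k_-$ is even. If $f$ is planar, then $r+2k=g+2$; also $k\geq1$ and $r+k_->0$, since $N$ is non-orientable.

Consider a simple arc in $Q$ whose ends are cone points or boundary points. Its preimage is a curve, which we call its \emph{double}, and $f$ reverses this curve. The double is one-sided exactly when the two ends are of different kinds.

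A planar involution is determined up to conjugacy by $(r,k_-)$, and rows 6 and 7 each consist of one conjugacy class; see \cite{Dug}. The involution $f$ acts as $-1$ on $L$ if and only if $H_1(Q;\R)=0$, that is, in rows 1 and 6.

\begin{prop}\label{class}
An involution lies in $\K$ if and only if it appears in the table of Theorem \ref{main}. On $V$ it acts trivially in rows 1--5, as $\tau$ in rows 6 and 7, and as some $\kappa_u\tau^\epsilon$ with $u\neq0$ in row 8.
\end{prop}

\begin{proof}
Let $p_*:V\to H_1(\widehat Q;\Z_2)$ be the induced map. Counting the intersections of the images of two curves gives
\begin{equation}\label{form}
x\cdot(1+f)x'=p_*x\cdot p_*x' .
\end{equation}
So $f\in\K$ if and only if $p_*V^+$ is totally isotropic.

Suppose that $f$ has fixed points. Then $p_*$ is onto, so $1+f$ has rank $d=\dim H_1(\widehat Q;\Z_2)$. In particular $f\in\Gamma$ exactly when $f$ is planar. Let $d>0$ and $f\in\K$. The isotropic subspace $p_*V^+$ has codimension 1, so $d\leq2$ and $\ker p_*\subset V^+$. One-sided ovals and doubles of arcs from cone points to the boundary lie in $\ker p_*$. Hence $k=0$ or $r=k_-=0$, and $g$ is even.

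If $k=0$, then $Q$ is non-orientable and $p_*V^+=\ker w_1(Q)$. This is isotropic for both the projective plane and the Klein bottle. If $k>0$ and $r=k_-=0$, then $\theta\in H^1(\widehat Q;\Z_2)$. A curve $x$ crosses the ovals $\theta(p_*x)$ times modulo 2, and $p$ folds along the ovals. So $p_*V^+$ is the kernel of the non-zero class $w_1(\widehat Q)+\theta$. This kernel is always isotropic for the torus. For the projective plane and the Klein bottle it is isotropic exactly when $\theta=0$.

Suppose that $f$ is free. Then $Q=N_h$ with $g=2h-2$ and $h\geq4$, and the classes $\theta$ and $w_1=w_1(Q)$ are independent. We have $p_*V=\ker\theta$ and $p_*V^+=\ker\theta\cap\ker w_1$. The latter has dimension $h-2$. It is isotropic exactly when $h=4$ and $\gen{\theta,w_1}$ is isotropic, that is, when $g=6$ and $\theta^2=0$. By \eqref{form}, $1+f$ then has rank 2.

The last assertion follows from \eqref{kappa} and the ranks just computed.
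\end{proof}

\begin{lem}\label{squares}
If an involution $f$ does not act as $-1$ on $L$, then $\Sq\subset\ncl f$.
\end{lem}

\begin{proof}
It suffices to find a generic curve $a$ such that $f$ preserves $a$ and reverses the orientation of its neighbourhood, for then $[T_a,f]=T_a^2$. The map $p^*:H^1(Q;\Z_2)\to H^1(N;\Z_2)$ is injective if $f$ has fixed points, and has kernel $\gen\theta$ otherwise.

Let $k>0$. We take for $a$ the double of an arc with both ends on $\partial Q$. Such arcs span $H^1(Q;\Z_2)\neq0$, and $a$ is dual to the pull-back of the class of the arc. If this space has dimension at least 2, some arc gives $a\notin\gen w$. If it has dimension 1, then $r=g-2>0$. The double of a non-separating arc is then non-separating and misses the one-sided double of an arc from a cone point to $\partial Q$. So it is generic.

Let $k=0$, so that $Q=N_h$ with $h\geq2$ and $w$ is dual to $p^*w_1(Q)$. We take for $a$ the preimage of a one-sided curve on which $\theta$ equals 1. If $r>0$, use the core of a crosscap, moved across a cone point if necessary. Its class is dual neither to 0 nor to $w_1(Q)$, so $a$ is generic. If $r=0$, then $h\geq4$, and there are $2^{h-2}\geq4$ classes on which both $\theta$ and $w_1(Q)$ equal 1. One of them is not dual to an element of $\gen{\theta,w_1(Q)}$. Represent it by a simple closed curve.
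\end{proof}

\begin{lem}\label{planar}
Let $f$ be planar with $k\geq2$. Then $\det f=(-1)^{g-k}$. We have $\beta(f)\in W_1$ if and only if $g$ is odd or $rk_-=0$. In that case $\beta(f)_U=1$ if $r+k_-=2$, and $\beta(f)_U\notin\{0,1\}$ if $r+k_-\geq4$.
\end{lem}

\begin{proof}
The fixed sublattice of $L$ has rank $\dim H_1(Q;\R)=k-1$, which gives the determinant. Let $o_1,\dots,o_k$ be the ovals, with $o_k$ one-sided if $k_->0$, and put $\epsilon_i=o_i\cdot o_i$. Join the last boundary component of $Q$ to the others by disjoint arcs, with doubles $d_1,\dots,d_{k-1}$. For $i,j<k$ we have $o_i\cdot d_j=\delta_{ij}$, $o_k\cdot d_j=1$ and $d_i\cdot d_j=0$. So the classes $o_i,d_i$ with $i<k$ are a basis of a non-degenerate subspace $E\subset V$ of dimension $2k-2=g-r$.

The arcs pull back to invariant classes $\varphi_i\in H^1(N;\Z)$, dual to $d_i$, with $\varphi_i(o_j)=\delta_{ij}$ for suitable orientations. These span the invariant rational cohomology. So $x-\sum\varphi_i(x)o_i$ is anti-invariant for every $x\in L$, and $f(x)=-x+2\sum\varphi_i(x)o_i$. Hence
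\[\beta(f)=\zeta+\eta,\qquad\eta=\sum_{i<k}o_i\wedge d_i .\]
As an endomorphism, $\eta$ vanishes on $E^\perp$, and $\eta(d_i)=d_i$, $\eta(o_i)=o_i+\epsilon_id_i$.

Let $g$ be even. The class $\iota(\eta)=\sum_{i<k}\epsilon_id_i$ is zero if and only if $k_-=0$. If $r=0$, then $V=E$, and pairing with the basis shows that $\iota(\eta)=w$. If $r>0$, a one-sided double misses all $d_i$, so $\iota(\eta)\neq w$. This proves the claim about $W_1$.

Now let $\beta(f)\in W_1$, so that $\beta(f)_U=\eta_U$. Some $d_i$ is non-zero in $U$: all of them if $r>0$, while for $r=0$ there are at least three independent ones. So $\eta_U\neq0$. If $r\geq3$, then $E^\perp\cap V^+$ has dimension at least 2, so $\eta_U\neq1$. If $k_-\geq3$, choose one-sided ovals $o_i,o_j$ with $i<j<k$. Then $(\eta+1)(o_i+o_j)=d_i+d_j$. This class is non-zero and orthogonal to the one-sided $o_k$, so it is not in $\gen w$, and again $\eta_U\neq1$. These two cases cover $r+k_-\geq4$.

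If $r+k_-=2$, the $d_i$ and the two-sided $o_i$ with $i<k$ span $U$, by counting dimensions. They are fixed by $\eta$, so $\eta_U=1$.
\end{proof}

\begin{lem}\label{invert}
Let $g$ be even and let $f$ be planar with $(r,k_-)\neq(2,0)$. Then $f$ inverts a generic crosscap slide.
\end{lem}

\begin{proof}
If $r>0$, let $a$ be the double of an arc between two cone points. Let $\mu$ be the double of an arc from one of them to $\partial Q$, otherwise disjoint from the first arc. There is a third cone point or a one-sided oval, and either gives a one-sided curve missing $a$.

If $r=0$, then $k\geq4$ and $k_-\geq2$. Let $\mu$ be a one-sided oval and let $a$ be the double of an arc from $\mu$ to another oval, chosen so that some one-sided oval misses $a$.

In both cases $a$ is generic and meets $\mu$ once. Since $f$ preserves $\mu$ and reverses $a$, it inverts $Y_{\mu,a}$.
\end{proof}

\section{Periodic elements of order greater than 2}\label{sec:noninv}

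\begin{lem}\label{crit}
A normal subgroup $\mathcal N$ with $\Sq\subset\mathcal N\not\subset\K$ contains $[\M,\M]$.
\end{lem}

\begin{proof}
A non-trivial normal subgroup of $\Sp(U)$ has index at most 2. The group $\K/\Sq$ is a finite 2-group, by \eqref{kappa}, Lemma \ref{beta} and Theorem \ref{bp}. So $\M/\mathcal N$ is a finite 2-group. By the braid relation, the subgroup generated in it by $T_{a_1}$ and $T_{a_2}$ has cyclic abelianisation, and is therefore cyclic. Apply Theorem \ref{known}(5).
\end{proof}

\begin{lem}\label{four}
No element of order 4 lies in $\K$.
\end{lem}

\begin{proof}
Suppose $f\in\K$ has order 4. Then $f^2\in\Gamma$ is planar; let $r,k,k_-$ be its parameters. The quotient of $L$ by the fixed sublattice of $f^2$ is a free $\Z[i]$-module of $\Z$-rank $g-k=r+k-2$. So $f-1$ has rank at least $(r+k-2)/2$ on $L/2L$. This rank is 0 for odd $g$, and at most 1 for even $g$ by \eqref{kappa}. As $r+2k=g+2\geq7$, the only possibility is $g=6$, $r=0$, $k=4$.

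The four ovals are independent in $V$. A two-sided oval $c$ cannot be $f$-invariant, since $f^2$ exchanges its sides. But then $c+f(c)$ is non-zero and orthogonal to a one-sided oval, so it is not in $\gen w$. This contradicts $f\in\K$, and hence $k_-=4$.

Collapsing the ovals gives a torus on which $f^2$ acts as $-1$ on homology. There $f$ has Lefschetz number 2. So $f$ preserves two ovals $o_1,o_2$ and exchanges the other two, $o_3,o_4$. It moves $o_1+o_3\in V^+$ by $o_3+o_4\notin\gen w$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for elements of order greater than 2]
We must show that $\ncl f\supset[\M,\M]$. Passing to a power, we may assume that the order of $f$ is 4 or an odd prime $n$. For odd order the argument is a variant of the one in \cite{Les}.

\textbf{Case 1:} $f$ has order 4. If $f^2$ does not act as $-1$ on $L$, apply Lemmas \ref{squares}, \ref{four} and \ref{crit}. Otherwise $\det f^2=1$ forces $g$ to be odd, so $f^2$ is planar with $k=1$. Then $f$ induces an involution of the disc $N/\gen{f^2}$. Its fixed points lift to fixed points of $f$, where $f^2$ preserves the local orientation, so they are cone points. It is therefore a rotation about a cone point. Join this centre to another cone point by an arc meeting its image only at the centre. The double $c$ of the arc meets $f(c)$ once, and we have a standard pair.

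\textbf{Case 2:} $f$ has order $n$ and at least two fixed points $P,P'$. The quotient is non-orientable. Lift an arc between the images of $P$ and $P'$ to $\gamma_0$, and put $\gamma_i=f^i(\gamma_0)$. The cyclic order $(\gamma_0,\gamma_1,\gamma_2)$ defines local orientations at $P$ and $P'$, which do not depend on the arc. Choose the arc so that they agree along it. Then a neighbourhood of $\gamma_0\cup\gamma_1\cup\gamma_2$ is a one-holed torus, and $c=\gamma_0\cup\gamma_1$ satisfies $i(c,f(c))=1$.

\textbf{Case 3:} $f$ has order $n$ and $r\leq1$ fixed points. The quotient is $N_h$ with $g-2=n(h-2)+r(n-1)$. So $h\geq3$, or $h=2$ and $r=1$. In either case the curves through two crosscaps generate the homology of the punctured quotient with $\Z_n$ coefficients. One of them, $a$, has non-trivial monodromy. Twisting the core of one of its crosscaps about $a$ sufficiently often gives a one-sided curve $\mu$ with trivial monodromy that meets $a$ once.

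The preimage of $a$ is one curve, crossing each of the $n$ disjoint lifts of $\mu$ once. Replace $f$ by the power taking each lift to the next. Two consecutive lifts and the arc between them span a piece $K$ of genus 2, and $K,f(K)$ sit in their union as $K_1,K_2$ do. So the non-separating two-sided curve $c\subset K$ has $i(c,f(c))=1$.
\end{proof}

\section{Normal closures of involutions}\label{sec:inv}

We first account for the three exceptional classes, using the model of Section \ref{model}. Let $g$ be even. The involution $CR$ belongs to row 2. Since $R$ and $C$ invert $T_o$, the elements $RT_o$ and $CT_o$ are involutions, and they act on $V$ as $\tau$. The first acts as $-1$ on $L$, while the second fixes the class of $\mu_1$. By Proposition \ref{class} they represent rows 6 and 7, respectively.

\begin{prop}\label{central}
For even $g$, the involution $RT_o$ is central modulo $\B$, and $CR$ and $CT_o$ are central modulo $\Sq$.
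\end{prop}

\begin{proof}
Modulo $\B$, the involution $R$ commutes with the $T_{a_i}$ and $T_b$. These twists generate the mapping class group of $F$ \cite[\S3]{PS}, so $R$ commutes modulo $\B$ with every twist about a curve in $F$. In particular $T_o^2\in\B$. Likewise $\B$ contains the bounding pair map of the boundary curves $d,d'$ of a neighbourhood $X$ of $a_3\cup\dots\cup a_{g-1}$, since $R$ exchanges $d$ and $d'$.

Cutting $N\setminus X$ along $a_1$ gives a four-holed sphere with boundary curves $d,d',a_+,a_-$. In it, $o$ separates $d\cup a_+$ from $d'\cup a_-$, and meets $\partial K_1$ twice. The slide $y$ acts on this sphere as a half twist exchanging $a_+$ and $a_-$. Orient the sphere so that $y^2=t_{K_1}$ is right-handed. With all twists right-handed for this orientation, the lantern relation reads
\[(T_oy)^2=T_o\,T_{y(o)}\,t_{K_1}=T_dT_{d'}T_{a_+}T_{a_-}.\]
Here $T_{a_+}T_{a_-}=1$, because $K_1$ is non-orientable. Since $N\setminus a_1$ is non-orientable, the orientation of the sphere matches that of $X$ along exactly one of $d,d'$. So $T_dT_{d'}$ is the bounding pair map above, or its inverse. Therefore
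\[T_o\,y\,T_o^{-1}\equiv y^{-1}\pmod\B .\]
As $R$ and $C$ also invert $y$, all three involutions commute with $y$ modulo $\B$.

Finally, $T_o$ commutes with the $T_{a_i}$ and $T_b$. The involution $C$ inverts each $T_{a_i}$ and conjugates $T_b$ to $T_b^{-1}$ or $T_{b'}^{-1}$. So $C$ commutes with these twists modulo $\Sq$. The result follows from Theorem \ref{known}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for involutions]
If $f$ is not in the table, then $f\notin\K$ by Proposition \ref{class}, and $\ncl f\supset[\M,\M]$ by Lemmas \ref{squares} and \ref{crit}. We go through the table, noting that $\Sq\subset\ncl f$ outside rows 1 and 6.

\textbf{Case 1:} row 1. We may take $f=R$. Then $[T_b,R]=T_bT_{b'}^{-1}$ and $[y,R]=t_{K_1}$, so $\I\subset\ncl R$. Every conjugate of $R$ lies in $\Gamma$ and acts as $-1$ on $L$, so it equals $R$ modulo $\I$. Hence $\ncl R=\gen R\I$.

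\textbf{Case 2:} rows 6 and 7, and row 2 for even $g$. We have $[T_b,RT_o]=T_bT_{b'}^{-1}$, so $\B\subset\ncl{RT_o}$. All three claims now follow from Proposition \ref{central}.

\textbf{Case 3:} the other planar involutions. Here $\I\subset\ncl f$: by Theorem \ref{bp} for odd $g$, and by Lemma \ref{invert} and Corollary \ref{klein} for even $g$. So $\ncl f$ is the preimage under $\beta$ of the submodule generated by $\beta(f)$. By Lemmas \ref{planar} and \ref{module}, this submodule is
\[\gen{\beta(f)}\ \text{in rows 2 and 3},\quad \gen{\beta(f)}+W_2\ \text{in row 4},\quad\gen{\beta(f)}+W_0\ \text{in row 5}.\]
For odd $g$ we use here that $W_2=W_0$ and $\Sq=\Sq\I$.

\textbf{Case 4:} row 8. Now $f$ acts on $V$ as $\kappa_u\tau^\epsilon$ with $u\neq0$. Choose $v\in V^+$ with $u\cdot v=1$, and lift it to $\psi\in H^1(N;\Z)$. Then $\varphi=\psi+f\psi$ reduces to $w$, and it is $f$-invariant. So $\delta(f)=0$, and $\ncl f\subset\gen f\K_\varphi$, as the latter group is $\K_\varphi$ or $\ker\delta$.

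Taking commutators of $f$ with $\Gamma$, Lemma \ref{module}(2) gives $\beta(\ncl f\cap\Gamma)\supset W_0\cap W_1$. Let $f'$ be the planar involution with $k=2$, $k_-=0$ and $r=g-2\geq4$. By Lemma \ref{planar}, $\beta(f')\in W_0\cap W_1$. Hence $f's\in\ncl f$ for some $s\in\I$. By Lemma \ref{invert}, $f'$ inverts a generic slide $Y$. By Proposition \ref{upper}, $[f's,Y]$ is congruent to $Y^{-2}$ or $Y^{-2}c$ modulo $\D$. Corollary \ref{klein} gives $\I\subset\ncl f$, and so
\[\Gamma\cap\K_\varphi=\beta^{-1}(W_0\cap W_1)\subset\ncl f .\]

It remains to show that $\ncl f\cap\T$, which lies in $\K_\varphi$, maps onto $\K/\Gamma$. It contains the commutators $[f,h]$. So its image contains $\kappa_v\tau^{\epsilon'}$ for some $v\neq0$ in $U$ and, by conjugation, for all $v\neq0$ with the same $\epsilon'$. Multiply these elements for $v$, $v'$ and $v+v'$, where $v,v'$ are independent. By \eqref{kappa} the product is $\tau^{\epsilon'+v\cdot v'}$, which equals $\tau$ for a suitable choice. So the image is all of $\K/\Gamma$, and $\K_\varphi\subset\ncl f$.
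\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The group $\Sq$ has finite index, and it lies in $\ncl f$ outside rows 1 and 6. In those rows $\ncl f$ acts as $\pm1$ on $L$, so it has infinite index.

(2) In the three exceptional classes $f$ acts non-trivially on $V$ or has $\beta(f)\neq0$, so $f\notin\Sq\I$. Hence $\ncl f\cap\I\subset\Sq\cap\I\neq\I$ by Theorem \ref{bp}. In all other cases the group $\mathcal N$ of Theorem \ref{main} contains $\I$. For $\mathcal N=[\M,\M]$ this holds because $[T_b,R]$ and $[y,R]$ normally generate $\I$.

(3) Take the planar involution with $(r,k,k_-)=(g-2,2,1)$ for odd $g$, and $(g-4,3,2)$ for even $g$. It belongs to row 5 and has determinant $-1$, so its normal closure is $\Gamma$.
\end{proof}

\end{document}
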